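\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\Large\bf Gravitational instantons that avoid positive type D\\
admit hyper-K\"ahler structure}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Abstract}

We show that, for a complete Ricci-flat $4$-manifold, the hypothesis of
self-dual curvature which leads to hyper-K\"ahler structure can be replaced by
a very weak inequality. The invariant $\sigma=3\sqrt6\,\det W^+/|W^+|^3$ takes
values in $[-1,1]$. It equals $1$ precisely when $W^+$ is a positive multiple
of ${\rm diag}(-1,-1,2)$, as in the Schwarzschild instanton. We prove that if
$\sigma\le0.9996$ wherever it is defined, then $W^+$ vanishes identically and
the universal cover is hyper-K\"ahler. Nothing is assumed about curvature
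decay, volume growth, topology or $W^-$. For instantons of finite energy any
constant less than $1$ suffices, which is optimal. For compact and ALE
instantons it is enough that $\sigma$ never equal $1$. The proofs use the
almost complex structure belonging to the lowest eigenvalue of $W^+$. Its Ricci
and Bianchi identities combine into a divergence identity that bounds the
energy of $W^+$ by a conformal capacity, and this capacity vanishes on every
complete Ricci-flat $4$-manifold.

\section{Introduction}

A Ricci-flat Riemannian $4$-manifold is half-flat, or has self-dual curvature,
when one of the two halves $W^\pm$ of its Weyl tensor vanishes. Aliev and Nutku
\cite{an} wrote down three almost complex structures for such a metric in the
Newman-Penrose formalism and showed that their Nijenhuis tensors vanish in the
self-dual gauge. The resulting hyper-K\"ahler structure, which can also be read
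off from the curvature of the bundle $\Lambda^+$ \cite{ahs,besse}, exists
locally and on the universal cover. We orient the manifold so that the K\"ahler
forms lie in $\Lambda^+$. The hypothesis of their theorem is then $W^+=0$,
which amounts to five equations at each point. We shall prove that for complete
metrics these equations follow from one inequality.

Regard $W^+$ as a trace-free symmetric endomorphism of $\Lambda^+$ and, where
it is not zero, put
\begin{equation}\label{sigma}
\sigma=\frac{3\sqrt6\,\det W^+}{|W^+|^3}\in[-1,1].
\end{equation}
The values $\pm1$ correspond to Petrov type $D$, and we call $\sigma=1$
\emph{positive type $D$}. We shall show that a complete Ricci-flat metric has
$W^+\equiv0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\sup\sigma<955/97^{3/2}=0.99964\ldots$, with no further assumption;
\item[(ii)] $\sup\sigma<1$, and the energy $\int|Rm|^2$ is finite, or the
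volume growth is Euclidean, or it is at most $R^{10/3}$;
\item[(iii)] $\sigma<1$ at each point, and the manifold is compact or
asymptotically locally Euclidean (ALE).
\end{itemize}
These conditions are imposed only where $W^+\ne0$, so the half-flat metrics are
included. The Schwarzschild instanton and the Eguchi-Hanson metric with
reversed orientation have $\sigma\equiv1$. Hence the bound in (ii) and (iii) is
optimal, and the constant in (i) is within $4\times10^{-4}$ of the best
possible. We have not closed this last gap.

Earlier criteria for half-flatness are of two kinds. The first kind uses
topology and asymptotics. Bando, Kasue and Nakajima \cite{bkn} conjectured that
simply connected Ricci-flat ALE spaces are hyper-K\"ahler. Nakajima \cite{nak}
proved this under a spin hypothesis, and Yan \cite{yan} has recently proved it
when the group at infinity has order two. The second kind, to which our results
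belong, restricts the eigenvalues of $W^+$ and goes back to Derdzi\'nski
\cite{der}. On a compact Ricci-flat manifold his Weitzenb\"ock formula gives
$W^+=0$ at once if $\sigma\le0$. Polombo \cite{pol} obtained pinching theorems
for compact manifolds, which were developed further by Kim \cite{kim}. Wu
\cite{wu} and LeBrun \cite{leb} showed that compact simply connected Einstein
manifolds with $\sigma>0$ are conformally K\"ahler, and Biquard, Gauduchon and
LeBrun \cite{bgl} carried this over to a class of ALF instantons. The closest
work is that of Catino and Dameno \cite{cd}. They assume $\inf\sigma>-1$, which
makes the \emph{largest} eigenvalue simple, and conclude that a compact
Einstein metric with $W^+\not\equiv0$ is conformally K\"ahler up to a double
cover. They extend this to complete Ricci-flat metrics with
$\Vol B_R=O(R^a)$ and $|Rm|=O(R^{-b})$, provided that $a<2+2b/3$. We treat the
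opposite end of the range of $\sigma$, where the conclusion is hyper-K\"ahler
structure, and in (i) we need no hypothesis at infinity.

We use several ideas from these papers. The first order equations for the
eigenvalues are Derdzi\'nski's. The power $2/3$ of an eigenvalue serves as a
weight in \cite{der,leb,cd}, and our eq.(\ref{divy}) is a counterpart, for the
lowest eigenvalue, of the identity on which \cite{cd} rests. For the lowest
eigenvalue its two leading terms have opposite signs, so that by itself it
gives no vanishing theorem. We combine it with the divergence of the Lee form
to obtain an expression that is positive, and that stays positive when the
weight is raised to the first power of the eigenvalue. This is the
scale-invariant weight in four dimensions, and it lets us dispense with
asymptotic conditions by a standard test function argument \cite{mp}. We shall
derive the necessary identities from the beginning. All manifolds are connected
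and oriented.

\section{Basis 2-forms}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. An oriented
orthonormal coframe $e^0,\dots,e^3$ gives a frame of $\Lambda^+$,
\begin{equation}
\omega_i=e^0\wedge e^i+e^j\wedge e^k,\qquad
\omega_i\wedge\omega_l=2\delta_{il}\,dV,\qquad |\omega_i|^2=2 .
\end{equation}
We identify vectors with $1$-forms and define three orthogonal almost complex
structures by $J_i\theta=*(\theta\wedge\omega_i)$. Then $J_ie^0=e^i$ and
$J_ie^j=e^k$, so that
\begin{equation}\label{alg}
J_iJ_j=-J_jJ_i=J_k,\qquad \theta\wedge\omega_i=-*J_i\theta,\qquad
\theta\wedge\theta'\wedge\omega_i=\ip{J_i\theta}{\theta'}\,dV .
\end{equation}
The divergence is defined by $d*\theta=(\dv\theta)\,dV$.

\section{Connection and curvature}

The Levi-Civita connection on $\Lambda^+$ is described by three $1$-forms $a_i$,
\begin{equation}\label{conn}
\nabla\omega_i=a_k\otimes\omega_j-a_j\otimes\omega_k,\qquad
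d\omega_i=a_k\wedge\omega_j-a_j\wedge\omega_k .
\end{equation}
It will be more convenient to work with $b_i=-J_ia_i$. By eqs.(\ref{alg}),
\begin{equation}\label{bdef}
a_i=J_ib_i,\qquad a_i\wedge\omega_i=*b_i,\qquad
a_j\wedge a_k\wedge\omega_i=\ip{b_j}{b_k}\,dV .
\end{equation}
From now on the metric is Ricci-flat and we write $W$ for $W^+$. The curvature
$2$-forms of $\Lambda^+$ are then \cite{ahs,besse}
\begin{equation}\label{curv}
F_i=da_i+a_j\wedge a_k=-W(\omega_i),
\end{equation}
with the convention that the curvature operator of the unit sphere is the
identity.

If $W\equiv0$ this connection is flat. On the universal cover there is then a
global frame with $a_i=0$, which is the self-dual gauge of \cite{an}. In that
frame $J_1,J_2,J_3$ are parallel, hence integrable, and they form a
hyper-K\"ahler structure. Our task is therefore to prove that $W$ vanishes.

\section{Petrov types}

Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $W$, so that
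$|W|^2=\sum\lambda_i^2$. The function $\mu=-\lambda_1$ is continuous, and it is
positive exactly on the open set $M^*=\{W\ne0\}$. There we can write
\begin{equation}\label{eig}
\lambda_1=-\mu,\qquad \lambda_2=\tfrac12\mu(1-3t),\qquad
\lambda_3=\tfrac12\mu(1+3t),\qquad 0\le t\le1 ,
\end{equation}
from which
\begin{equation}\label{st}
|W|^2=\tfrac32\mu^2(1+3t^2),\qquad \sigma=\frac{9t^2-1}{(1+3t^2)^{3/2}} .
\end{equation}
The derivative of $\sigma$ with respect to $t^2$ is
$\frac{27}{2}(1-t^2)(1+3t^2)^{-5/2}$. Thus $\sigma$ increases strictly from
$-1$ to $1$ as $t$ goes from $0$ to $1$, and
\begin{equation}\label{star}
t^2=\tfrac{24}{25}\quad\Longleftrightarrow\quad
\sigma=\sigma_*:=955/97^{3/2}.
\end{equation}
Since $\lambda_2-\lambda_1=\frac32\mu(1-t)$, positive type $D$ is the only case
in which $\lambda_1$ fails to be simple.

\emph{In all that follows we assume that $t<1$ on $M^*$.} Then $\mu$, $t^2$ and
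the eigenline of $\lambda_1$ are smooth on $M^*$. The union of $\{t>0\}$ with
the interior of $\{t=0\}$ is an open dense subset $M^{**}$ of $M^*$. On it $t$
is smooth, and locally there are smooth frames with
$W(\omega_i)=\lambda_i\omega_i$. We shall compute in such a frame.

\section{Ricci and Bianchi identities}

In an eigenframe eq.(\ref{curv}) reads $F_i=-\lambda_i\omega_i$. Using
eqs.(\ref{conn}) and (\ref{bdef}) we find
\[
d*b_i=da_i\wedge\omega_i-a_i\wedge d\omega_i
=F_i\wedge\omega_i-a_j\wedge a_k\wedge\omega_i
+a_k\wedge a_i\wedge\omega_j+a_i\wedge a_j\wedge\omega_k ,
\]
which gives the three Ricci identities that we need,
\begin{equation}\label{ricci}
\dv b_i=-2\lambda_i+\ip{b_i}{b_j+b_k}-\ip{b_j}{b_k}.
\end{equation}
The Bianchi identity $dF_i=a_k\wedge F_j-a_j\wedge F_k$ becomes
\[
d\lambda_i\wedge\omega_i=(\lambda_j-\lambda_i)\,a_k\wedge\omega_j
-(\lambda_k-\lambda_i)\,a_j\wedge\omega_k .
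\]
Now $*(a_k\wedge\omega_j)=J_ib_k$ and $*(a_j\wedge\omega_k)=-J_ib_j$. Taking
the Hodge dual we therefore recover Derdzi\'nski's equations \cite{der},
\begin{equation}\label{bianchi}
d\lambda_i=(\lambda_j-\lambda_i)\,b_k+(\lambda_k-\lambda_i)\,b_j .
\end{equation}
The signs may be checked on the Kasner metrics
$dr^2+\sum r^{2\kappa_i}dx_i^2$ with $\sum\kappa_i=\sum\kappa_i^2=1$, for which
$b_i=\kappa_i\,dr/r$ and $\lambda_i=-\kappa_j\kappa_k/r^2$.

\section{Complex structure}

The lowest eigenvalue singles out the almost complex structure $J_1$, up to
sign. We introduce
\begin{equation}
p=b_2+b_3,\qquad q=b_2-b_3,\qquad x=d\log\mu,\qquad y=tq .
\end{equation}
By eqs.(\ref{conn}), in any frame that contains $\omega_1$,
\begin{equation}\label{lee}
d\omega_1=p\wedge\omega_1,\qquad |\nabla\omega_1|^2=|p|^2+|q|^2 .
\end{equation}
So $p$ is the Lee form of $J_1$, while $|q|$ is a constant multiple of the norm
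of its Nijenhuis tensor. Both $p$ and $|q|^2$ are globally defined and smooth
on $M^*$.

Eqs.(\ref{bianchi}) for $\lambda_1$ and for $\lambda_3-\lambda_2=3\mu t$ give
\begin{equation}\label{first}
x=-\tfrac32(p+y),\qquad d(\mu t)=-2\mu t\,b_1-\tfrac12\mu\,(q+tp).
\end{equation}
The first of these shows that $y$ also extends to a smooth $1$-form on $M^*$,
with $|y|=t|q|$. The sum and the difference of eqs.(\ref{ricci}) for $i=2,3$ are
\begin{equation}\label{second}
\dv p=-2\mu+\tfrac12\left(|p|^2-|q|^2\right),\qquad
\dv q=6\mu t+2\ip{b_1}{q}.
\end{equation}
When we form the divergence of $\mu y=\mu t\,q$ the terms in $b_1$ cancel,
leaving
\[
\dv(\mu y)=6\mu^2t^2-\tfrac12\mu\left(|q|^2+\ip{p}{y}\right).
\]
Substituting $p=-\frac23x-y$ here and in $\dv x=-\frac32(\dv p+\dv y)$, we obtain
\begin{align}
\dv y&=6t^2\mu-\tfrac12(1-t^2)|q|^2-\tfrac23\ip{x}{y},\label{divy}\\
\dv x&=3(1-3t^2)\mu+\tfrac32(1-t^2)|q|^2-\tfrac13|x|^2 .\label{divx}
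\end{align}
Each of these has terms of both signs. In their sum, however, the coefficients
of $\mu$ and $|q|^2$ are both positive for all $t<1$. For a real number $m$ we
put $Z=\mu^m(x+y)$ and arrive at the basic identity
\begin{equation}\label{basic}
\dv Z=\mu^m\Big[(1-t^2)\left(3\mu+|q|^2\right)+\left(m-\tfrac13\right)|x|^2
+\left(m-\tfrac23\right)\ip{x}{y}\Big].
\end{equation}
From the first equations in (\ref{first}) and (\ref{second}), together with
$|y|\le|q|$, we also have
\begin{equation}\label{leediv}
-\dv(\mu^{2/3}p)=\mu^{2/3}\left[2\mu+\tfrac12|p|^2+\ip{p}{y}
+\tfrac12|q|^2\right]\ge2\mu^{5/3}.
\end{equation}
Every term in eqs.(\ref{divy})-(\ref{leediv}) is continuous on $M^*$, so these
relations extend from $M^{**}$ to the whole of $M^*$.

\section{Energy estimate}

In this section we suppose that $t\le t_0<1$ on $M^*$, and that $m>1/3$.
Integrals involving $x$, $y$ or $q$ are taken over $M^*$. We let $\phi\ge0$ be
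a Lipschitz function with compact support in $M$. We also fix a smooth
nondecreasing function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$.

\subsection{Zeros of the Weyl tensor}

We must first show that the zeros of $W$ contribute no boundary term. Put
$\chi_\delta=\chi(\mu/\delta)$. The field $\phi^2\chi_\delta\mu^mx$ has compact
support in $M^*$, so its divergence integrates to zero. By eq.(\ref{divx}),
\[
\dv(\mu^mx)\ge\mu^m\left[-6\mu+(m-\tfrac13)|x|^2
+\tfrac32(1-t_0^2)|q|^2\right],
\]
while $\ip{d\chi_\delta}{x}=(\mu/\delta)\chi'(\mu/\delta)|x|^2\ge0$. Absorbing
the term in $d\phi$ by the Cauchy-Schwarz inequality, we get
\[
\int\phi^2\chi_\delta\,\mu^m\left(|x|^2+|q|^2\right)\le
C\int\left(\phi^2\mu^{m+1}+|d\phi|^2\mu^m\right)
\]
with $C$ independent of $\delta$. Letting $\delta\to0$ we see that
\begin{equation}
{\cal E}=\mu^m\left(\mu+|x|^2+|q|^2\right),
\end{equation}
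extended by zero, is locally integrable on $M$. The same is then true of $Z$
and $\dv Z$. Moreover $|\ip{d\chi_\delta}{Z}|$ is bounded by a constant times
${\cal E}$, and it vanishes outside $\{0<\mu\le2\delta\}$. We integrate the
divergence of $\phi\chi_\delta Z$ and apply dominated convergence to conclude
that
\begin{equation}\label{parts}
\int\phi\,\dv Z=-\int\ip{d\phi}{Z}.
\end{equation}

\subsection{Capacity inequality}

Put $\nu=2m+2$. Since $|\ip{x}{y}|\le t_0|x||q|$, the terms of
eq.(\ref{basic}) that are quadratic in $x$ and $q$ are positive definite as
soon as $(m-\frac23)^2t_0^2<4(m-\frac13)(1-t_0^2)$, that is,
\begin{equation}\label{cond}
(3\nu-10)^2\,t_0^2<24\,(3\nu-8)(1-t_0^2).
\end{equation}
Under this condition $\dv Z\ge c\,{\cal E}$ for a constant $c=c(\nu,t_0)>0$. On
the other hand $\mu^{m+1}\le{\cal E}$, and so
\begin{equation}\label{zbound}
|Z|\le\sqrt2\,\mu^{m/2}{\cal E}^{1/2}\le\sqrt2\,{\cal E}^{1-1/\nu}.
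\end{equation}
Replacing $\phi$ by $\phi^\nu$ in eq.(\ref{parts}) and using H\"older's
inequality, we find
\begin{equation}\label{holder}
c\int\phi^\nu{\cal E}\le\sqrt2\,\nu
\Big(\int_{\{d\phi\ne0\}}\phi^\nu{\cal E}\Big)^{1-1/\nu}
\Big(\int|d\phi|^\nu\Big)^{1/\nu},
\end{equation}
and in particular
\begin{equation}\label{cap}
\int\phi^\nu{\cal E}\le C(\nu,t_0)\int|d\phi|^\nu .
\end{equation}

Two values of $\nu$ are distinguished. For $\nu=10/3$ the condition
(\ref{cond}) holds for every $t_0<1$. For $\nu=4$ it reads $t_0^2<24/25$, and
since $|W|^2\le6\mu^2$ the estimate (\ref{cap}) implies
\begin{equation}\label{conformal}
\int\phi^4\,|W^+|^2\le C(t_0)\int|d\phi|^4 .
\end{equation}
Both sides of (\ref{conformal}) are conformally invariant, and its proof has
not used completeness.

\section{Hyper-K\"ahler structure}

Now let $M$ be complete and let $B_R$ be the ball of radius $R$ about a fixed
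point. Suppose that (\ref{cond}) holds and that
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{-\nu}\Vol B_R<\infty .
\end{equation}
Take $\phi_R$ equal to $1$ on $B_{R/2}$ and to $0$ outside $B_R$, with
$0\le\phi_R\le1$ and $|d\phi_R|\le2/R$. Along a suitable sequence
$R\to\infty$ the integrals $\int|d\phi_R|^\nu$ stay bounded, so (\ref{cap})
shows that $\int{\cal E}$ is finite. Consequently the integral of ${\cal E}$
over $M\setminus B_{R/2}$ tends to zero, and (\ref{holder}) gives
$\int{\cal E}=0$. As ${\cal E}>0$ on $M^*$, this set is empty and $W\equiv0$.

By Bishop's inequality every complete Ricci-flat $4$-manifold satisfies
$\Vol B_R\le\frac12\pi^2R^4$. We may therefore always take $\nu=4$. In view of
eq.(\ref{star}) we have proved

\medskip\noindent{\bf Theorem 1}

{\it Let $M$ be a complete Ricci-flat $4$-manifold. Suppose that
\begin{equation}\label{pinch}
3\sqrt6\,\det W^+\le\sigma_0\,|W^+|^3
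\end{equation}
everywhere, for some constant $\sigma_0<955/97^{3/2}$, for instance
$\sigma_0=0.9996$. Then $W^+\equiv0$ and the universal cover of $M$ is
hyper-K\"ahler.}

\medskip
Next let $\sigma_0$ be any constant less than $1$, so that $t\le t_0<1$. If
(\ref{growth}) holds with $\nu=10/3$, the same argument applies. This includes
the compact case.

Suppose instead that the volume growth is Euclidean. By Cheeger and Naber
\cite[Theorem 1.13]{cn} the energy is finite. By Bando, Kasue and Nakajima
\cite[Theorem 1.5]{bkn} the metric is then ALE of order four. This means that
its end is a finite quotient of the exterior of a ball in $\mathbb R^4$, on
which $g-g_{\rm Euc}$ has $l$-th derivatives $O(r^{-4-l})$. In particular
$\mu=O(r^{-6})$. We take $m=2/3$, replace $\phi$ by $\phi_R^2$ in
eq.(\ref{parts}), and use the first inequality in (\ref{zbound}) to obtain
\[
\int\phi_R^2\,{\cal E}\le C\int\mu^{2/3}|d\phi_R|^2
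=O(R^{-4}\cdot R^{-2}\cdot R^4)\longrightarrow0 .
\]
Hence $W\equiv0$ in this case too.

Finally, suppose that $M$ is noncompact, not flat, and of finite energy, which
is equivalent to quadratic curvature decay \cite{ct}. Li and Zhang
\cite[Theorem 1.2]{lz} have shown that outside a compact set such a metric is
asymptotic, with error $O(r^{-\epsilon})$, to a finite quotient of a flat
cylinder or of a Kasner, Bianchi II, ALG, ALG$^*$, ALF, AF or ALE model. All of
these models except the last have at most cubic volume growth, so one of the
two preceding cases applies. This is the only place where we use \cite{lz}. The
result is

\medskip\noindent{\bf Theorem 2}

{\it Let $M$ be a complete Ricci-flat $4$-manifold that satisfies
(\ref{pinch}) for some constant $\sigma_0<1$. Suppose that $M$ has finite
energy, or Euclidean volume growth, or that
$\liminf R^{-10/3}\Vol B_R<\infty$. Then $W^+\equiv0$ and the universal cover
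of $M$ is hyper-K\"ahler.}

\section{Compact and ALE instantons}

We now drop the uniform bound and assume only that $t<1$ on $M^*$. Then $t$ may
tend to $1$ near a zero of $W$ or at infinity, and the preceding estimates are
no longer available. We shall use (\ref{leediv}) instead, and bound the flux of
the Lee form by means of real analyticity.

\subsection{Flux of the Lee form}

Let $\Sigma\subset M^*$ be a hypersurface with unit normal $n$. Since
$p=-J_2a_2-J_3a_3$ and the vectors $J_2n$, $J_3n$ are tangent to $\Sigma$,
\begin{equation}\label{tang}
|p(n)|\le|a_2(J_2n)|+|a_3(J_3n)|\le|\nabla^T\omega_1| ,
\end{equation}
where $\nabla^T$ is the derivative along $\Sigma$. An Einstein metric is real
analytic in harmonic coordinates \cite{dk}. Over a closed coordinate cube
choose an analytic orthonormal frame of $\Lambda^+$, and let $\Pi$ be the
matrix of the orthogonal projection onto the eigenline of $\lambda_1$. Then
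$|\nabla^T\omega_1|\le C(1+|d^T\Pi|)$. Hence, within the cube,
$\int_\Sigma|p(n)|$ is at most a constant times the volume of the graph of
$\Pi$ over $\Sigma$.

The matrix $\Pi$ is determined by semialgebraic conditions on its entries and
those of $W$, so its graph is a bounded subanalytic set. We use the following
standard consequence of the Cauchy-Crofton formula \cite[Chapter 5]{yc}. If
$S\subset\mathbb R\times\mathbb R^N$ is bounded and subanalytic, then those
slices $S\cap(\{s\}\times\mathbb R^N)$ that have dimension at most three have
uniformly bounded $3$-dimensional volume. We apply this to the graphs of $\Pi$
over the level sets of $|W|$. For every compact set $K\subset M$ there is thus
a constant $C_K$ such that
\begin{equation}\label{flux}
\int_{K\cap\{|W|=s\}}|p(n)|\le C_K
\end{equation}
for all regular values $s\in(0,1)$ of $|W|$.

Let $\psi\ge0$ be smooth with compact support in $M$. We multiply
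(\ref{leediv}) by $\psi\,\chi(|W|/\delta)$ and integrate by parts. By the
coarea formula, (\ref{flux}) and $\mu\le|W|$, the term in which $\chi$ is
differentiated is $O(\delta^{2/3})$. Letting $\delta\to0$ we obtain
\begin{equation}\label{psi}
2\int\psi\,\mu^{5/3}\le\int_{M^*}\mu^{2/3}\,|\ip{d\psi}{p}| .
\end{equation}
If $M$ is compact we take $\psi=1$ and find $W\equiv0$.

\subsection{Flux at infinity}

Let $M$ be ALE. We need an analytic conformal compactification, like the one
used for anti-self-dual metrics in \cite{clw}. Lift the end to $\mathbb R^4$,
take coordinates $X$ of order four \cite{bkn}, and invert them by
$z=X/|X|^2$. The metric $|z|^4g$ differs from the Euclidean one by a tensor
whose $l$-th derivatives are $O(|z|^{4-l})$. It therefore extends to $z=0$ as a
$C^{3,\alpha}$ metric. On a small ball we solve the conformal Laplace equation
of this metric with boundary value $1$. The solution $v$ is positive, of class
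$C^{3,\alpha}$, and invariant under the group at infinity. With $\Omega=v|z|^2$,
the metric $\hat g=\Omega^2g$ is $C^{3,\alpha}$ and scalar-flat.

Away from the origin $\hat g$ is conformally Einstein and hence Bach-flat. So
its Ricci tensor satisfies an equation of the form $\Delta Ric=Rm*Ric$ there.
As $Ric$ is $C^{1,\alpha}$, this equation holds weakly across the origin. In
harmonic coordinates it is an elliptic system for $\hat g$ with analytic
nonlinearity. Schauder theory and Morrey's theorem \cite{mor} then show that
$\hat g$ is real analytic.

From here on let $z$ denote normal coordinates for $\hat g$ at the origin, and
let $S_s=\{|z|=s\}$. On $S_s$ the factor $\Omega$ is comparable to $s^2$, and
\[
|d\log\Omega|_{\hat g}\le C/s,\qquad \mu^{2/3}\le Cs^4 .
\]
The set $M^*$ and the eigenline of $\lambda_1$ are conformally invariant, and
the Lee form for $\hat g$ is $\hat p=p+2\,d\log\Omega$. The graphs of
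$z\mapsto\Pi(sz)$ over the points of the unit sphere with $sz\in M^*$ form a
bounded subanalytic family, so their volumes are uniformly bounded. Rescaling
and using (\ref{tang}) for $\hat g$, we get
$\int_{S_s\cap M^*}|\hat p(\hat n)|\,d\hat A\le Cs^2$. Since
$p(n)\,dA=\Omega^{-2}p(\hat n)\,d\hat A$, it follows that
\[
\int_{S_s\cap M^*}\mu^{2/3}|p(n)|\,dA\le C\,s^4\cdot s^{-4}\cdot s^2=Cs^2 .
\]
Now take $\psi=\chi(|z|/\rho)$, extended by $1$ to the rest of $M$. By the
coarea formula the right hand side of (\ref{psi}) is $O(\rho^2)$, and letting
$\rho\to0$ gives $W\equiv0$. This establishes

\medskip\noindent{\bf Theorem 3}

{\it Let $M$ be a Ricci-flat $4$-manifold that is compact or ALE. Then either
there is a point at which $W^+$ is a positive multiple of
${\rm diag}(-1,-1,2)$, or $W^+\equiv0$ and the universal cover of $M$ is
hyper-K\"ahler.}

\section{Conclusion}

We have shown that a complete Ricci-flat metric must have self-dual curvature,
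and hence hyper-K\"ahler structure on its universal cover, unless $W^+$ comes
very close to positive type $D$ somewhere. The result is global in nature, since
the non-flat Kasner metrics have $\sigma<0$ and are excluded only by
incompleteness. The passage to a cover cannot be avoided, as the Enriques
surface shows.

The theorems may be applied to either orientation. By Theorem 3, a
counterexample to the conjecture of Bando, Kasue and Nakajima would have a
point of positive type $D$ for $W^+$ and also one for $W^-$. By Theorem 1, the
non-vanishing half of the Weyl tensor of any complete non-flat hyper-K\"ahler
$4$-manifold has $\sup\sigma\ge\sigma_*$. This includes the examples of
infinite topological type \cite{akl}, whose curvature does not decay.

One case remains open. We do not know whether (\ref{pinch}) forces $W^+=0$ when
$\sigma_*\le\sigma_0<1$, the energy is infinite, and the volume grows faster
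than $R^{10/3}$ but more slowly than $R^4$. In that range we have only the
criterion given by (\ref{cond}) and (\ref{growth}), in which the admissible
constant increases from $\sigma_*$ to $1$ as the growth exponent decreases from
$4$ to $10/3$.

\end{document}
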